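\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\B}{\operatorname{B}}
\newcommand{\K}{\operatorname{K}}
\newcommand{\Sc}{\operatorname{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Rigidity of composition operators]{Rigidity of compact and Schatten class composition operators on weighted Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
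Cruz-Zamorano, Dellepiane, and Seco \cite{CDS} proved that a weighted Hardy space $H^2(\beta)$ with a convergent weight shares its compact, or its $p$-Schatten class, composition operators with $H^2$ only when it is $H^2$ itself. We prove the statement about compactness for every weight, which settles two of their questions. For the Schatten classes we obtain growth and arithmetic conditions that are necessary for all weights, and an exact criterion when $p\ge2$ and the weight degenerates only on a thin set.
\end{abstract}
\maketitle

\section{Introduction}
Write $\N=\{0,1,2,\dots\}$. By a \emph{weight} we mean a sequence $\beta=(\beta_n)_{n\in\N}$ of positive numbers such that
\begin{equation}\label{eq:weight}
\liminf_{n\to\infty}\beta_n^{1/n}\ge1 .
\end{equation}
It determines a Hilbert space $H^2(\beta)$ of holomorphic functions on the unit disk $\D$, with norm
\[
\|f\|_\beta^2=\sum_{n\in\N}\beta_n|\widehat f(n)|^2 .
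\]
The constant weight $\one$ gives the Hardy space $H^2$. We write $\beta\simeq\beta'$ when $\beta_n/\beta_n'$ stays between two positive constants, so that the two spaces agree up to an equivalent norm.

A \emph{symbol} is a holomorphic map $\varphi\colon\D\to\D$, and $C_\varphi f=f\circ\varphi$ is its composition operator. As in \cite{CDS}, we let $\B(\beta)$, $\K(\beta)$ and $\Sc_p(\beta)$ be the sets of symbols for which $C_\varphi$ is, respectively, bounded, compact, or in the Schatten class $\mathcal S^p$ on $H^2(\beta)$. Throughout, $1\le p<\infty$.

For $\beta=\one$ these sets are well understood. Every symbol lies in $\B(\one)$ by Littlewood's principle. The set $\K(\one)$ was described by MacCluer \cite{MacCluer} and Shapiro \cite{Shapiro}, and $\Sc_p(\one)$ by Luecking \cite{Luecking} and Luecking and Zhu \cite{LZ}. Lef\`evre, Li, Queff\'elec, and Rodr\'iguez-Piazza \cite{LLQRP} showed that $\B(\beta)=\B(\one)$ exactly for the essentially decreasing, slowly oscillating weights. Cruz-Zamorano, Dellepiane, and Seco \cite{CDS} then raised the following problems.
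\begin{itemize}
\item[(\textbf{Q1})] Describe the weights with $\K(\beta)=\K(\one)$.
\item[(\textbf{Q2})] For a given $p$, describe the weights with $\Sc_p(\beta)=\Sc_p(\one)$.
\end{itemize}
Their main theorem solves both under a convergence hypothesis.

\begin{thmA}[\cite{CDS}]\label{T:A}
If $\beta\simeq\beta'$ for some weight $\beta'$ that has a limit, then these conditions are equivalent:
\begin{enumerate}[\rm(a)]
\item $\K(\beta)=\K(\one)$;
\item $\Sc_p(\beta)=\Sc_p(\one)$ for one, or for every, $p$;
\item $\beta\simeq\one$.
\end{enumerate}
\end{thmA}

They also treat bounded weights that are bounded below outside a sequence with $N_{k+1}\ge qN_k$, $q>1$. For these, (a) and (c) remain equivalent, while for $q>2$ one has $\Sc_2(\beta)=\Sc_2(\one)$ if and only if $\inf_kN_k\beta_{N_k}>0$. Their question (\textbf{Q3}) asks whether (a) can hold for a weight with $0=\liminf\beta_n<\limsup\beta_n<\infty$. We know of no later progress on these questions.

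Our first result removes every hypothesis in the compact case. It solves (\textbf{Q1}) and answers (\textbf{Q3}) in the negative.

\begin{theorem}\label{T:compact}
For an arbitrary weight $\beta$, these conditions are equivalent:
\begin{enumerate}[\rm(a)]
\item $\K(\beta)=\K(\one)$;
\item $\Sc_1(\beta)\subseteq\K(\one)\subseteq\B(\beta)$;
\item $\beta\simeq\one$.
\end{enumerate}
\end{theorem}

The lacunary weights of \cite{CDS} rule out the same statement for Schatten classes. Nevertheless, both the size and the position of the small values of $\beta$ are always restricted.

\begin{theorem}\label{T:necessary}
Let $\beta$ be an arbitrary weight with $\Sc_p(\beta)=\Sc_p(\one)$ for some $p$. Then $\beta$ is bounded, and there are $d\ge1$ and $c>0$ such that:
\begin{enumerate}[\rm(i)]
\item $\sum_{n\le N}\beta_n^{-p/2}=O(N)$, and $\sum_{n\le N}\beta_n^{-1}=O(N^{1+\varepsilon})$ for every $\varepsilon>0$;
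\item $\max_{1\le j\le d}\beta_{n+j}\ge c$ for all $n\in\N$;
\item $\max_{1\le j\le d}\|u^j\|_\beta^2\ge c$ for every inner function $u$ with $u(0)=0$. In particular, $\max_{1\le j\le d}\beta_{jn}\ge c$ for all $n\ge1$.
\end{enumerate}
\end{theorem}

As a consequence, the whole of Theorem \ref{T:A} holds under a much weaker hypothesis.

\begin{corollary}\label{C:shift}
Suppose that $\beta_{n_k+1}\to0$ along every sequence $(n_k)$ for which $\beta_{n_k}\to0$. Then the three conditions of Theorem \ref{T:A} are equivalent.
\end{corollary}

This covers the weights of Theorem \ref{T:A}. It also covers every weight with $\sup_n\beta_{n+1}/\beta_n<\infty$, that is, every space $H^2(\beta)$ on which multiplication by $z$ is bounded.

We next give a converse to Theorem \ref{T:necessary}. Following Rudin \cite{Rudin}, a set of integers is a \emph{$\Lambda(q)$-set}, $q>2$, if $\|g\|_{L^q}\le C\|g\|_{L^2}$ for all trigonometric polynomials $g$ with spectrum in the set. We call $\Lambda\subseteq\N$ \emph{thin} if $\Lambda=\Lambda_1\cup\Lambda_2$, where
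\begin{itemize}
\item $\Lambda_1$ is a $\Lambda(q)$-set for some $q>2$;
\item there is a probability measure $\tau$ on $\T=\partial\D$ with $\tau(\{1\})>0$ and $\widehat\tau=0$ on $\Lambda_2$.
\end{itemize}
Either part may be empty. Any finite union of lacunary sequences can serve as $\Lambda_1$. The condition on $\Lambda_2$ says that it is not a van der Corput set \cite[Chapter 2]{Montgomery}. It holds when $\Lambda_2$ contains no multiple of some integer $k\ge2$, with $\tau$ uniform on the $k$-th roots of unity. Thus the primes are thin, and thin sets can have density arbitrarily close to $1$.

\begin{theorem}\label{T:thin}
Let $\beta$ be a bounded weight with $\inf_{n\notin\Lambda}\beta_n>0$ for a thin set $\Lambda$.
\begin{enumerate}[\rm(a)]
\item For $2\le p<\infty$, we have $\Sc_p(\beta)=\Sc_p(\one)$ if and only if $\sum_{n\le N}\beta_n^{-p/2}=O(N)$.
\item If $\Lambda$ is a $\Lambda(q)$-set for some $q>2$ and $\sum_{n\le N}\beta_n^{-1}=O(N)$, then $\Sc_p(\beta)=\Sc_p(\one)$ for $1\le p<2$ as well.
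\end{enumerate}
\end{theorem}

The Hilbert--Schmidt criterion of \cite{CDS} is the case of (a) in which $p=2$ and $\Lambda$ is lacunary with ratio greater than $2$. We do not solve (\textbf{Q2}) for all weights.

Section \ref{sec:prelim} collects the tools. Theorem \ref{T:compact} is proved in Section \ref{sec:compact}, where the key step is a martingale construction of an inner function whose powers live essentially where $\beta$ is small. Theorems \ref{T:necessary} and \ref{T:thin} are proved in Sections \ref{sec:necessary} and \ref{sec:thin}. Section \ref{sec:further} contains examples, and Section \ref{sec:final} describes what remains open.

\section{Preliminaries}\label{sec:prelim}
We denote by $m$ and $A$ the normalized Lebesgue measures on $\T$ and $\D$, and by $\|\cdot\|_2$ the norm of $L^2(m)$. The notation $X\lesssim Y$ means $X\le CY$ for a constant $C$.

\subsection{Schatten classes}
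We use some standard facts; see \cite{Simon}. Closed balls of $\mathcal S^p$ are closed under strong limits. If $\|Tx\|\le\|T'x\|$ for all $x$, then each singular value of $T$ is at most the corresponding one of $T'$. Hence an estimate $\|Tx\|\lesssim\|T_1x\|+\|T_2x\|$ with $T_1,T_2\in\mathcal S^p$ gives $T\in\mathcal S^p$.

A family $(x_i)$ has \emph{Bessel bound} $M$ if $\sum_i|\langle x,x_i\rangle|^2\le M^2\|x\|^2$ for all $x$. It is then the image of an orthonormal basis under an operator of norm at most $M$, so
\begin{equation}\label{eq:bessel}
\Big(\sum_i\|Tx_i\|^p\Big)^{1/p}\le M\|T\|_{\mathcal S^p},\qquad p\ge2 .
\end{equation}
For $p\le2$, the map $T\mapsto\operatorname{tr}T^{p/2}$ is subadditive on positive operators \cite{McCarthy}.

\subsection{The Hardy space}
Let $\mu_\varphi$ be the image of $m$ under the boundary function of a symbol $\varphi$. By \cite{MacCluer}, $\varphi\in\K(\one)$ if and only if
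\begin{equation}\label{eq:window}
\mu_\varphi\big(\{re^{it}:1-h\le r\le1,\ t\in I\}\big)=o(h),\qquad h\to0,
\end{equation}
uniformly over intervals $I$ of length $2\pi h$. This forces $|\varphi|<1$ a.e.\ on $\T$, so $\K(\one)$ contains no inner function.

The \emph{boxes of generation} $j\in\N$ are the sets
\[
R_{j,k}=\{re^{it}:2^{-j-1}<1-r\le2^{-j},\ 2\pi k2^{-j}\le t<2\pi(k+1)2^{-j}\},\quad 0\le k<2^j .
\]
For a finite positive measure $\mu$ on $\D$, Luecking's theorem \cite{Luecking} says that the embedding $H^2\to L^2(\mu)$ is in $\mathcal S^p$ if and only if $(2^j\mu(R_{j,k}))_{j,k}\in\ell^{p/2}$, with the corresponding two-sided estimate. So, if $|\varphi|<1$ a.e.,
\begin{equation}\label{eq:luecking}
\|C_\varphi\|_{\mathcal S^p(H^2)}^p\simeq\sum_{j,k}\big(2^j\mu_\varphi(R_{j,k})\big)^{p/2},
\end{equation}
with constants depending only on $p$.

For non-constant $\varphi$, let $N_\varphi(w)=\sum_{\varphi(z)=w}\log(1/|z|)$ be the Nevanlinna counting function. Put $\lambda_\varphi(w)=N_\varphi(w)/\log(1/|w|)$ and $d\sigma=2\log(1/|w|)\,dA$. We have
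\begin{equation}\label{eq:change}
\|f\circ\varphi\|_2^2=|f(\varphi(0))|^2+\int_\D|f'|^2\lambda_\varphi\,d\sigma,
\end{equation}
as well as Littlewood's inequality $N_\varphi(w)\le\log\big|(1-\overline{\varphi(0)}w)/(\varphi(0)-w)\big|$; see \cite{Shapiro}. By \cite{LZ},
\begin{equation}\label{eq:LZ}
\varphi\in\Sc_p(\one)\iff\int_\D\frac{\lambda_\varphi(w)^{p/2}}{(1-|w|)^2}\,dA(w)<\infty .
\end{equation}

Two of our constructions take place in the upper half-plane. For real $\chi\in C_c^\infty(\R)$, let
\[
W_\chi(s)=\frac i\pi\int_\R\frac{\chi(t)}{s-t}\,dt,\qquad\im s>0 .
\]
Both $W_\chi$ and $W_\chi'$ are bounded and extend continuously to $\R$, and $\re W_\chi$ is the Poisson integral of $\chi$. We fix a smooth function $\chi_0$ with $1_{[-1,1]}\le\chi_0\le1_{[-2,2]}$.

\subsection{Weighted Hardy spaces}
It is observed in \cite[Section 3]{CDS} that
\begin{equation}\label{eq:bounded}
\Sc_1(\one)\subseteq\B(\beta)\quad\Longrightarrow\quad\sup_n\beta_n<\infty .
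\end{equation}
Indeed, if $\beta_{n_k}\ge16^k$ along an increasing sequence, then $\varphi=\sum_{k\ge1}4^{-k}z^{n_k}$ has $\|\varphi\|_\infty\le1/3$. So it lies in $\Sc_1(\one)$, while $C_\varphi z=\varphi\notin H^2(\beta)$.

Multiplying $\beta$ by a constant changes none of our classes. We therefore normalize bounded weights by $\beta\le1$, which gives $\|f\|_\beta\le\|f\|_2$. By \eqref{eq:weight}, $\sum_nr^n\beta_n^{-1/2}<\infty$ for every $r<1$. For two symbols, set
\[
\rho(\varphi,\psi)=\sum_{n\ge1}\beta_n^{-1/2}\|\varphi^n-\psi^n\|_\beta .
\]

\begin{lemma}\label{L:limit}
Let $\varphi_0=0,\varphi_1,\varphi_2,\dots$ be symbols that vanish at $0$ and converge in $H^2$ to $\varphi$. If $\sum_{l\ge1}\rho(\varphi_l,\varphi_{l-1})<\infty$, then $\varphi\in\Sc_1(\beta)$.
\end{lemma}
\begin{proof}
The limit is a symbol, since $|\varphi|\le1$ and $\varphi(0)=0$. The Taylor coefficients of $\varphi_l^n$ tend to those of $\varphi^n$, so Fatou's lemma gives $\rho(\varphi,0)<\infty$. Thus $C_\varphi$ is the sum of the rank-one operators $f\mapsto\widehat f(n)\varphi^n$, whose norms $\beta_n^{-1/2}\|\varphi^n\|_\beta$ are summable.
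\end{proof}

The next lemma allows us to replace the target space $H^2(\beta)$ by $H^2$.

\begin{lemma}\label{L:target}
Let $\beta\le1$, and let $E\subseteq\T$ be a measurable set such that
\begin{equation}\label{eq:uncertainty}
\|g\|_2\lesssim\|g\|_\beta+\|g1_{\T\setminus E}\|_2,\qquad g\in H^2 .
\end{equation}
Let $\varphi$ be a symbol with $|\varphi|\le r<1$ a.e.\ on $\T\setminus E$. If $\varphi\in\B(\beta)$, then $C_\varphi\colon H^2(\beta)\to H^2$ is bounded. If $\varphi\in\Sc_p(\beta)$, then this operator is in $\mathcal S^p$.
\end{lemma}
\begin{proof}
The map $f\mapsto(f\circ\varphi)1_{\T\setminus E}$ is of trace class from $H^2(\beta)$ to $L^2(m)$, because $\sum_nr^n\beta_n^{-1/2}<\infty$. Apply \eqref{eq:uncertainty} to $g=f\circ\varphi$ with $f$ a polynomial, and use the density of the polynomials.
\end{proof}

We call $\beta$ \emph{syndetic} if it satisfies condition (ii) of Theorem \ref{T:necessary} for some $d\ge1$ and $c>0$.

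\begin{lemma}\label{L:arc}
If $\beta\le1$ is syndetic, then \eqref{eq:uncertainty} holds for some arc $E$ centered at $1$.
\end{lemma}
\begin{proof}
Comparing $\widehat g(n)$ with a coefficient $\widehat g(n+j)$ for which $\beta_{n+j}\ge c$, we get
\[
|\widehat g(n)|\le c^{-1/2}\sum_{j=1}^d\beta_{n+j}^{1/2}|\widehat g(n+j)|+\sum_{j=1}^d|\widehat g(n+j)-\widehat g(n+j-1)| .
\]
Hence $\|g\|_2\le dc^{-1/2}\|g\|_\beta+d\|(1-z)g\|_2$. For $E=\{z\in\T:|1-z|\le1/(2d)\}$, the last term is at most $\frac12\|g\|_2+2d\|g1_{\T\setminus E}\|_2$.
\end{proof}

\section{Proof of Theorem \ref{T:compact}}\label{sec:compact}
The proof combines two constructions, according to whether or not $\beta$ is syndetic.

\subsection{Weights that are not syndetic}
When $\beta_n\to0$, a Blaschke product in $\Sc_1(\beta)$ is constructed in \cite[Section 3]{CDS} by pushing the spectrum of its powers to high frequencies. Here $\beta$ is only known to be small on some long intervals, which may be very sparse, so the spectrum has to be placed accurately. We use a Hardy martingale with small steps (see \cite{Garling} for this notion), in the spirit of Aleksandrov's iterative construction of inner functions \cite{Aleksandrov}.

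\begin{lemma}\label{L:martingale}
Suppose that $\beta\le1$ is not syndetic. Let $u$ be a polynomial with $u(0)=0$ and $\|u\|_\infty\le r<1$, and let $\eta>0$. There is a polynomial $v$ with $v(0)=0$, obtained from $u$ by adding terms of higher degree, such that
\[
\|v\|_\infty\le r,\qquad\|v\|_2^2\ge r^2-\eta,\qquad\rho(v,u)\le\eta .
\]
\end{lemma}
\begin{proof}
Choose $M\ge1$, and then $\varepsilon\in(0,1/2)$, such that
\begin{equation}\label{eq:Meps}
2\sum_{n>M}r^n\beta_n^{-1/2}\le\frac\eta2,\qquad 2\varepsilon\sum_{n=1}^Mn^2\beta_n^{-1/2}\le\frac\eta2 .
\end{equation}
Start with $u_0=u$ and an integer $D_0\ge\max(\deg u,0)$. Suppose that $u_k$ has degree at most $D_k$ and $\|u_k\|_\infty\le r$. Since $\beta$ is not syndetic, $\beta\le\varepsilon^2$ on arbitrarily long intervals. So there is an integer $N_k>(M+1)D_k$ such that
\[
\beta\le\varepsilon^2\quad\text{on }I_k=[N_k-D_k,\,N_k+MD_k].
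\]
On $\T$, define
\[
\Delta_k=\varepsilon z^{N_k}(r^2-|u_k|^2),\qquad u_{k+1}=u_k+\Delta_k,\qquad D_{k+1}=N_k+D_k .
\]
Then $\Delta_k$ is an analytic polynomial with spectrum in $[N_k-D_k,N_k+D_k]$. Moreover, $|\Delta_k|\le\varepsilon$ and $|u_{k+1}|\le|u_k|+2\varepsilon(r-|u_k|)\le r$, so the induction continues.

Fix $1\le n\le M$. The polynomial $u_{k+1}^n-u_k^n$ is divisible by $\Delta_k$, so its spectrum lies in $(MD_k,MD_{k+1}]$. As $k$ varies, these differences are therefore orthogonal to each other and to $u^n$, both in $H^2$ and in $H^2(\beta)$. For $n=1$ this gives $\sum_k\|\Delta_k\|_2^2\le1$. It follows that
\[
r^2-\|u_k\|_2^2\le\varepsilon^{-1}\|\Delta_k\|_2\longrightarrow0 .
\]
We take $v=u_L$, with $L$ so large that $\|v\|_2^2\ge r^2-\eta$.

It remains to estimate $\rho(v,u)$. Taylor's formula for $w\mapsto w^n$ on $\D$ gives
\[
|u_{k+1}^n-u_k^n-nu_k^{n-1}\Delta_k|\le n^2|\Delta_k|^2\le n^2\varepsilon|\Delta_k| .
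\]
For $n\le M$, the linear term $nu_k^{n-1}\Delta_k$ has spectrum in $I_k$, so its norm in $H^2(\beta)$ is at most $n\varepsilon\|\Delta_k\|_2$. Hence $\|u_{k+1}^n-u_k^n\|_\beta\le2n^2\varepsilon\|\Delta_k\|_2$, and orthogonality yields
\[
\|v^n-u^n\|_\beta\le2n^2\varepsilon,\qquad1\le n\le M .
\]
For $n>M$ we use $\|v^n-u^n\|_\beta\le2r^n$. By \eqref{eq:Meps}, $\rho(v,u)\le\eta$.
\end{proof}

\begin{proposition}\label{P:inner}
If $\beta\le1$ is not syndetic, then $\Sc_1(\beta)$ contains an inner function. In particular, $\Sc_1(\beta)\not\subseteq\K(\one)$.
\end{proposition}
\begin{proof}
Put $\varphi_0=0$, and obtain $\varphi_l$ from $\varphi_{l-1}$ by Lemma \ref{L:martingale} with $r=1-2^{-l}$ and $\eta=2^{-l}$. The sequence is bounded in $H^2$ and has orthogonal increments, so it converges in $H^2$. The limit satisfies $\|\varphi\|_\infty\le1=\|\varphi\|_2$, and hence is inner. It lies in $\Sc_1(\beta)$ by Lemma \ref{L:limit}.
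\end{proof}

\subsection{Syndetic weights}
We now need test symbols that approach the circle only at the point $1$. They are products of an outer function and a singular inner function, a device from \cite{LLQRP-Examples} that is also used in \cite[Section 4]{CDS}. The following quantitative version will serve for the Schatten classes too.

\begin{lemma}\label{L:test}
Let $(N_k)_{k\ge1}$ be positive integers with $N_{k+1}\ge2N_k$, and let $1\le X_1\le X_2\le\cdots$ tend to infinity. There is a symbol $\varphi$ with the following properties.
\begin{enumerate}[\rm(i)]
\item On $\T$, $|\varphi|$ is bounded away from $1$ outside each arc centered at $1$.
\item $\varphi\in\K(\one)$, and $\varphi\in\Sc_p(\one)$ whenever $\sum_kN_kX_k^{-p/2}<\infty$.
\item $\|f\circ\varphi\|_2^2\gtrsim X_k^{-1}\|f\|_2^2$, uniformly in $k$ and in polynomials $f$ of degree at most $N_k$.
\end{enumerate}
\end{lemma}
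\begin{proof}
The map $s=i(1+z)/(1-z)$ sends $\D$ onto the upper half-plane, $1$ to $\infty$, and $m$ to $dx/(\pi(1+x^2))$. With $W=W_{\chi_0}$ and $a=1+\|W'\|_\infty$, define
\[
\varphi=\exp\Big(ias-\sum_{k\ge1}\frac{W(s/X_{k+1})}{4N_k}\Big).
\]
This is a symbol, since $\re W\ge0$. On the real line, $\varphi=e^{-v(x)+i\theta(x)}$, where $1\le\theta'\le2a$ and $v(x)=\sum_k\chi_0(x/X_{k+1})/(4N_k)$. In particular,
\begin{equation}\label{eq:v}
v(x)\ge\frac1{4N_k}\quad\text{if }|x|\le X_{k+1},\qquad v(x)\le\frac1{2N_k}\quad\text{if }|x|>2X_k .
\end{equation}
The first inequality proves (i).

For (ii), let $k\ge2$ and $h<1/(8N_{k-1})$, and let $I$ be an interval of length $2\pi h$. If $1-e^{-v(x)}\le h$, then $v(x)\le2h$, so $|x|>X_k$ by \eqref{eq:v}. The bounds on $\theta'$ show that $\{x:\theta(x)\in I+2\pi\mathbb Z\}$ meets each unit interval in a set of length $O(h)$. Hence the left side of \eqref{eq:window} is $O(h/X_k)$, and $\varphi\in\K(\one)$. By the same estimate, the generations $j$ with $8N_{k-1}<2^j\le8N_k$ contribute $O(N_kX_k^{-p/2})$ to the sum in \eqref{eq:luecking}.

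For (iii), let $\deg f\le N_k$, and let $r(t)$ be a measurable function with values in $[1-1/(2N_k),1]$. Then
\[
|f(r(t)e^{it})-f(e^{it})|\le\int_{1-1/(2N_k)}^1|f'(ye^{it})|\,dy .
\]
By Minkowski's inequality, the right side has norm at most $\|f'\|_2/(2N_k)\le\|f\|_2/2$ in $L^2(m)$. Therefore
\[
\frac1{2\pi}\int_0^{2\pi}|f(r(t)e^{it})|^2\,dt\ge\frac14\|f\|_2^2 .
\]
Split $(2X_k,\infty)$ into consecutive intervals $J_1,J_2,\dots$, on each of which $\theta$ increases by $2\pi$. Each has length at most $2\pi$. By \eqref{eq:v} and the substitution $t=\theta(x)$, we have $\int_{J_l}|f\circ\varphi|^2\,dx\gtrsim\|f\|_2^2$. Thus
\[
\|f\circ\varphi\|_2^2\gtrsim\sum_{l\ge1}\frac{\|f\|_2^2}{(X_k+l)^2}\gtrsim\frac{\|f\|_2^2}{X_k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:compact}]
The implications (c)$\Rightarrow$(a)$\Rightarrow$(b) are immediate. Assume (b). By \eqref{eq:bounded} we may suppose that $\beta\le1$, and then $\beta$ is syndetic by Proposition \ref{P:inner}.

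Suppose that $\inf_n\beta_n=0$. Choose positive integers $N_k$ with $N_{k+1}\ge2N_k$ and $\beta_{N_k}\le4^{-k}$, and apply Lemma \ref{L:test} with $X_k=2^k$. The resulting symbol lies in $\K(\one)\subseteq\B(\beta)$. By Lemmas \ref{L:target} and \ref{L:arc}, $C_\varphi\colon H^2(\beta)\to H^2$ is bounded. Testing on $z^{N_k}$ gives
\[
2^{-k}\lesssim\|\varphi^{N_k}\|_2^2\lesssim\beta_{N_k}\le4^{-k},
\]
which is false for large $k$. Hence $\beta\simeq\one$.
\end{proof}

\section{Proof of Theorem \ref{T:necessary}}\label{sec:necessary}
We begin with the growth conditions.

\begin{proposition}\label{P:growth}
If $\beta\le1$ is syndetic and $\Sc_p(\one)\subseteq\Sc_p(\beta)$, then condition {\rm(i)} of Theorem \ref{T:necessary} holds.
\end{proposition}
\begin{proof}
If the first estimate fails, choose positive integers $N_k$ with $N_{k+1}\ge2N_k$ and $\sum_{n\le N_k}\beta_n^{-p/2}\ge4^kN_k$. Lemma \ref{L:test} with $X_k=(2^kN_k)^{2/p}$ gives a symbol $\varphi\in\Sc_p(\one)\subseteq\Sc_p(\beta)$. By Lemmas \ref{L:target} and \ref{L:arc}, the operator $T=C_\varphi\colon H^2(\beta)\to H^2$ is in $\mathcal S^p$. On polynomials of degree at most $N_k$, the identity map from $H^2(\beta)$ to $H^2$ has singular values $\beta_n^{-1/2}$, $n\le N_k$. So part (iii) of Lemma \ref{L:test} gives
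\[
\|T\|_{\mathcal S^p}^p\gtrsim X_k^{-p/2}\sum_{n\le N_k}\beta_n^{-p/2}\ge2^k
\]
for all $k$, a contradiction.

For $p\ge2$, the second estimate follows from the first. For $p<2$, take $\varphi=\exp(-(1-z)^\alpha)$ with $\alpha=1/(1+\varepsilon)$. On $\T$ we have $1-|\varphi|\simeq|1-\varphi|\simeq|1-z|^\alpha$. Hence $\mu_\varphi$ charges $O(1)$ boxes of generation $j$, each with mass $O(2^{-j(1+\varepsilon)})$, and $\varphi\in\Sc_p(\one)$ by \eqref{eq:luecking}. As before, $C_\varphi\colon H^2(\beta)\to H^2$ is in $\mathcal S^p\subseteq\mathcal S^2$, so $\sum_n\|\varphi^n\|_2^2/\beta_n<\infty$. Since $\|\varphi^n\|_2^2\gtrsim N^{-1-\varepsilon}$ for $n\le N$, the estimate follows.
\end{proof}

Condition (iii) requires a different construction.

\begin{proposition}\label{P:glue}
Let $\beta\le1$ satisfy $\beta_n^{-1/2}\lesssim n$ for $n\ge1$. Suppose that there are inner functions $u_k$ with $u_k(0)=0$ and $\lim_k\|u_k^j\|_\beta=0$ for every $j\ge1$. Then some symbol in $\Sc_1(\beta)$ belongs to none of the sets $\Sc_p(\one)$.
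\end{proposition}
\begin{proof}
Let $\psi$ be a symbol with $\psi(0)=0$ and $b=1-\|\psi\|_\infty>0$, and let $q\ge2$ and $\eta>0$. We claim that there is a symbol $\varphi$ with $\varphi(0)=0$, $\|\varphi\|_\infty<1$ and
\begin{equation}\label{eq:claim}
\|\varphi-\psi\|_2<\eta,\qquad\rho(\varphi,\psi)<\eta,\qquad\sum_{n\ge1}\|\varphi^n\|_2^q>1/\eta .
\end{equation}

Let $N$ be a large integer and $\delta=N^{-1/q}$. Take $F\in H^\infty$ with $F(0)=0$ such that $|F|=1-1/N$ on an arc of measure $\delta$ and $|F|=\delta$ on the rest of $\T$. Let $G$ be the outer function with $|G|=(1-|F|)^4$ on $\T$ and $G(0)>0$. As $N\to\infty$,
\[
\log G(0)=-4\delta\log N+4(1-\delta)\log(1-\delta)\longrightarrow0 .
\]
Since $\|1-G\|_2^2\le2-2G(0)$, we get $\kappa_N:=\|F\|_2+\|1-G\|_2\to0$. Define
\[
f=F\circ u_k,\qquad g=G\circ u_k,\qquad\varphi=f+g\psi .
\]
The boundary map of $u_k$ preserves $m$, so $(f,g)$ has the same joint distribution on $\T$ as $(F,G)$. In particular, $\|\varphi-\psi\|_2\le\kappa_N$. The constants below do not depend on $N$ or $k$.

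On $\T$, put $t=1-|f|\ge1/N$. Then $|\varphi-f|\le(1-b)t^4$, so both $|f|$ and $|\varphi|$ are at most $1-bt$. Hence $\|\varphi\|_\infty<1$, and
\[
|\varphi^n-f^n|\le nt^4(1-bt)^{n-1}\lesssim n^{-3}.
\]
We also have $\|\psi^n\|_2\lesssim n^{-3}$, $\|\varphi^n-\psi^n\|_2\le n\kappa_N$ and $\|f^n\|_2\le\kappa_N$. Together these give $\|\varphi^n-\psi^n-f^n\|_2\lesssim\min(n^{-3},n\kappa_N)$, and therefore
\begin{equation}\label{eq:rhoglue}
\rho(\varphi,\psi)\le C\sum_{n\ge1}\min(n^{-2},n^2\kappa_N)+\rho(f,0).
\end{equation}
Moreover, $|\varphi|\ge1-2/N$ on a set of measure $\delta$, so $\sum_{n=1}^N\|\varphi^n\|_2^q\gtrsim N\delta^{q/2}=\sqrt N$. We can thus fix $N$ so that, for all $k$, the first and third inequalities in \eqref{eq:claim} hold and the first term on the right of \eqref{eq:rhoglue} is below $\eta/2$.

Now let $k\to\infty$. By hypothesis, $\|P\circ u_k\|_\beta\to0$ for each polynomial $P$ with $P(0)=0$. Since $\|P\circ u_k\|_\beta\le\|P\|_2$, this extends to all $P\in H^2$ with $P(0)=0$. So $\|f^n\|_\beta\to0$ for each $n\ge1$. As $\|f^n\|_\beta\le(1-1/N)^n$, dominated convergence gives $\rho(f,0)\to0$. This proves the claim.

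Starting from $\varphi_0=0$, obtain $\varphi_l$ from $\varphi_{l-1}$ by the claim with $q=l+1$ and $\eta=\eta_l\le2^{-l}$. The inequality $\sum_n\|\varphi_l^n\|_2^{l+1}>2^l$ already holds for a finite partial sum, so it persists for all symbols close enough to $\varphi_l$ in $H^2$. If the $\eta_l$ are successively chosen small enough, the limit $\varphi$ satisfies all these inequalities. Since $\|\varphi^n\|_2\le1$, we get $\sum_n\|\varphi^n\|_2^p=\infty$ for every $p$. By \eqref{eq:bessel}, $\varphi\notin\Sc_p(\one)$ for $p\ge2$, and hence for all $p$. Finally, $\varphi\in\Sc_1(\beta)$ by Lemma \ref{L:limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:necessary}]
By \eqref{eq:bounded}, we may assume that $\beta\le1$. Since $\Sc_1(\beta)\subseteq\Sc_p(\one)\subseteq\K(\one)$, Proposition \ref{P:inner} gives (ii). Proposition \ref{P:growth} then gives (i), and in particular $\beta_n^{-1/2}\lesssim n^{1/p}\le n$. If (iii) failed for all $d$ and $c$, there would be inner functions $u_k$ with $u_k(0)=0$ and $\max_{1\le j\le k}\|u_k^j\|_\beta<1/k$. By Proposition \ref{P:glue}, this contradicts $\Sc_1(\beta)\subseteq\Sc_p(\one)$. The last assertion of (iii) is the case $u=z^n$.
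\end{proof}

\begin{proof}[Proof of Corollary \ref{C:shift}]
In view of Theorem \ref{T:compact}, we only need to show that $\Sc_p(\beta)=\Sc_p(\one)$ implies $\beta\simeq\one$. By Theorem \ref{T:necessary}, $\beta$ is bounded and syndetic. If $\beta_{n_k}\to0$, then by induction $\beta_{n_k+j}\to0$ for every $j\ge1$, which is impossible for a syndetic weight.
\end{proof}

\section{Weights degenerating on thin sets}\label{sec:thin}
We treat the two inclusions in Theorem \ref{T:thin} separately.

\subsection{The inclusion $\Sc_p(\one)\subseteq\Sc_p(\beta)$}
This half needs no thinness.

\begin{proposition}\label{P:forward}
If $\beta\le1$ and $\sum_{n\le N}\beta_n^{-\max(1,p/2)}=O(N)$, then $\Sc_p(\one)\subseteq\Sc_p(\beta)$.
\end{proposition}
\begin{proof}
Let $\varphi\in\Sc_p(\one)$, which we may take non-constant. It suffices to prove that $C_\varphi\colon H^2(\beta)\to H^2$ is in $\mathcal S^p$.

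Suppose first that $p\ge2$. By \eqref{eq:change} for the identity symbol, $Ue_n=nw^{n-1}$, $n\ge1$, defines an isometry $U\colon\ell^2\to L^2(\sigma)$. By \eqref{eq:change} for $\varphi$, we must show that $M_aUM_b\in\mathcal S^p$, where $M_a$ and $M_b$ denote multiplication by $a=\lambda_\varphi^{1/2}$ and $b=(\beta_n^{-1/2})_{n\ge1}$.

We interpolate as in the Kato--Seiler--Simon inequality \cite[Chapter 4]{Simon}. First truncate $a$ and $b$, so that $a$ is bounded and $b$ is finitely supported. The analytic family $M_a^{p\zeta/2}UM_b^{p\zeta/2}$ consists of contractions on $\re\zeta=0$, and has constant Hilbert--Schmidt norm on $\re\zeta=1$. The three lines theorem for Schatten classes, at $\zeta=2/p$, gives
\begin{align*}
\|M_aUM_b\|_{\mathcal S^p}^p\le\|M_a^{p/2}UM_b^{p/2}\|_{\mathcal S^2}^2
&\le\int_\D\lambda_\varphi^{p/2}\sum_{n\ge1}n^2\beta_n^{-p/2}|w|^{2n-2}\,d\sigma\\
&\lesssim\int_\D\frac{\lambda_\varphi^{p/2}}{(1-|w|)^3}\,d\sigma .
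\end{align*}
The last step uses the hypothesis on dyadic blocks of indices. The integral converges on $|w|\ge1/2$ by \eqref{eq:LZ}. It converges on $|w|<1/2$ because, by Littlewood's inequality, the singularities there are at worst powers of logarithms. Removing the truncations settles this case.

Now let $p<2$. The measure $\mu_\varphi$ is carried by $\D$, so it suffices to treat the embedding $J\colon H^2(\beta)\to L^2(\mu_\varphi)$. The hypothesis gives
\[
|f(w)|^2\le\|f\|_\beta^2\sum_n\frac{|w|^{2n}}{\beta_n}\lesssim\frac{\|f\|_\beta^2}{1-|w|}.
\]
Split a box $R$ of generation $j$ into $O(1)$ pieces, each contained in a disk with center $w_0\in R$ and radius $(1-|w_0|)/4$. Apply Cauchy's estimates on the concentric circle of twice that radius. They show that the $l$-th term of the Taylor series of $f$ at $w_0$ is $O(2^{-l}2^{j/2}\|f\|_\beta)$ on the piece. Each term is a rank-one operator applied to $f$. So $J_Rf=f1_R$ satisfies $\|J_R\|_{\mathcal S^1}\lesssim(2^j\mu_\varphi(R))^{1/2}$. Since $J^*J=\sum_RJ_R^*J_R$, subadditivity and \eqref{eq:luecking} give
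\[
\|J\|_{\mathcal S^p}^p\le\sum_R\|J_R\|_{\mathcal S^p}^p\lesssim\sum_{j,k}\big(2^j\mu_\varphi(R_{j,k})\big)^{p/2}<\infty.\qedhere
\]
\end{proof}

\subsection{The inclusion $\Sc_p(\beta)\subseteq\Sc_p(\one)$}
Let $P$ be the orthogonal projection of $L^2(m)$ onto the frequencies in a $\Lambda(q)$-set $\Lambda_1$, $q>2$. Duality and H\"older's inequality give
\begin{equation}\label{eq:lambda}
\|P(g1_E)\|_2\lesssim m(E)^{1/2-1/q}\|g\|_2,\qquad g\in L^2(m),\quad E\subseteq\T .
\end{equation}
This estimate takes over the role played by Paley's inequality in \cite{CDS}.

\begin{lemma}\label{L:H}
Let $\beta\le1$ be bounded below outside a thin set. Then there is $C>0$ such that
\begin{equation}\label{eq:H}
\sum_{n\ge1}\|f^n\|_2^2\le C\Big(\|f\|_2^2+\sum_{n\ge1}\|f^n\|_\beta^2\Big)
\end{equation}
for all $f\in H^\infty$ with $\|f\|_\infty<1$ and $|f(0)|\le1/2$.
\end{lemma}
\begin{proof}
Let $\Lambda_1$, $\Lambda_2$ and $\tau$ be as in the definition of a thin set. Write $a=\tau(\{1\})$, and let $\Sigma<\infty$ be the left side of \eqref{eq:H}. For $g\in H^2$,
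\[
\re\iint g(z)\overline{g(\omega z)}\,dm(z)\,d\tau(\omega)=\re\sum_l\widehat\tau(l)|\widehat g(l)|^2\le\|Pg\|_2^2+C\|g\|_\beta^2 .
\]
Sum this over $g=f^n$, $n\ge1$. The integrand becomes $\zeta/(1-\zeta)$, where $\zeta=f(z)\overline{f(\omega z)}$. The atom $\omega=1$ contributes $a\Sigma$. Since $\re\big(\zeta/(1-\zeta)\big)\ge-|\zeta|$ on $\D$, the rest contributes at least $-\|f\|_2^2$. Thus
\begin{equation}\label{eq:atom}
a\Sigma\le\|f\|_2^2+\sum_{n\ge1}\|P(f^n)\|_2^2+C\sum_{n\ge1}\|f^n\|_\beta^2 .
\end{equation}

For $\xi\in\T$ and $\delta>0$, put $g_\xi=\xi f/(1-\xi f)$ and $E_\xi=\{z\in\T:|1-\xi f(z)|<\delta\}$. The positive harmonic function $\re\big(\delta/(1+\delta-\xi f)\big)$ is at most $2\delta$ at the origin and at least $1/4$ on $E_\xi$. Hence $m(E_\xi)\le8\delta$. Outside $E_\xi$ we have $|g_\xi|\le|f|/\delta$, so \eqref{eq:lambda} gives
\[
\|Pg_\xi\|_2^2\le C\delta^{1-2/q}\|g_\xi\|_2^2+2\delta^{-2}\|f\|_2^2 .
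\]
As $g_\xi=\sum_{n\ge1}\xi^nf^n$, integration in $\xi$ yields
\[
\sum_{n\ge1}\|P(f^n)\|_2^2\le C\delta^{1-2/q}\,\Sigma+2\delta^{-2}\|f\|_2^2 .
\]
Choose $\delta$ with $C\delta^{1-2/q}\le a/2$ and insert this in \eqref{eq:atom}.
\end{proof}

Inequality \eqref{eq:H} is of Hilbert--Schmidt type. To reach $p>2$ we localize it to each box. If $R$ has generation $j$, let $\mathcal D_l(R)$ be the set of boxes of generation $j+l$ whose arguments lie in the range of those of $R$.

\begin{lemma}\label{L:peak}
To each box $R$, of generation $j=j(R)$, one can associate a holomorphic function $g_R$ on $\D$ such that, with absolute constants:
\begin{enumerate}[\rm(i)]
\item $|g_R(w)|\le|w|^{2^j}$ on $\D$;
\item $|g_R|\gtrsim1$ and $1-|g_R|\lesssim2^{-l}$ on the boxes of $\mathcal D_l(R)$, for $1\le l\le j$;
\item for each $n\ge1$, the family $(2^{j(R)/2}g_R^n)_R$ has Bessel bound $O(n)$ in $H^2$.
\end{enumerate}
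\end{lemma}
\begin{proof}
Let $\chi(x)=\chi_0(x/7)\log(1+x^2)$ and $G(s)=(s+i)^{-2}\exp W_\chi(s)$. On the closed upper half-plane, $G$ has no zeros and $|G|+|G'|\lesssim(1+|s|)^{-2}$. On $\R$ we have $|G|\le1$, with equality on $[-7,7]$. Hence $|G|\le1$ everywhere, and $1-|G(s)|\lesssim\im s$ when $|\re s|\le7$. For $R=R_{j,k}$, put $N=2^j$, $\xi=e^{2\pi ik/N}$ and
\[
g_R(w)=w^NG\big(iN(1-\bar\xi w)\big).
\]
Property (i) is clear.

A point of a box in $\mathcal D_l(R)$ has the form $w=\xi re^{it}$, with $0\le t<2\pi/N$ and $N(1-r)\le2^{-l}$. Then $r^N\ge1-2^{-l}$. For $l\le j$, the point $s=iN(1-re^{it})$ satisfies
\[
|\re s|\le2\pi,\qquad\im s\le N(1-r)+2\pi^2/N\lesssim2^{-l}.
\]
In particular $s$ stays in a fixed compact set, and (ii) follows.

For (iii), let $\omega_R(w)=(1+N|w-\xi|)^{-2}$ on $\T$. Then
\[
|(g_R^n)'|\lesssim nN\omega_R,\qquad\int_\T\omega_R\,dm\lesssim\frac1N,\qquad\sum_{j(R)=j}\omega_R\lesssim1 .
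\]
Given $h\in H^2$, put $h_j(w)=\sum_{\nu\ge2^j}\widehat h(\nu)w^{\nu-1}/\nu$. Since $g_R^n$ vanishes to order at least $N$ at the origin, $\langle h,g_R^n\rangle=\langle h_j,(g_R^n)'\rangle$. By the Cauchy--Schwarz inequality,
\[
N|\langle h,g_R^n\rangle|^2\lesssim n^2N^2\int_\T|h_j|^2\omega_R\,dm .
\]
The sum over all boxes is therefore at most a constant times
\[
n^2\sum_j4^j\sum_{\nu\ge2^j}\frac{|\widehat h(\nu)|^2}{\nu^2}\le\frac43n^2\|h\|_2^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{P:backward}
If $\beta\le1$ satisfies the conclusion of Lemma \ref{L:H}, then $\Sc_p(\beta)\subseteq\Sc_p(\one)$ for $2\le p<\infty$.
\end{proposition}
\begin{proof}
Let $\varphi\in\Sc_p(\beta)$, and let $\Theta$ be the $\mathcal S^p$ norm of $C_\varphi$ on $H^2(\beta)$. Fix $0<r<1$ and put $\psi=r\varphi$. Since $C_\psi=C_\varphi C_{rz}$, the operator $C_\psi\colon H^2\to H^2(\beta)$ has $\mathcal S^p$ norm at most $\Theta$. Let $a_R=2^{j(R)}\mu_\psi(R)$, and let $Y$ be the $\ell^{p/2}$ norm of $(a_R)$. Only finitely many $a_R$ are non-zero, so $Y<\infty$. We shall bound $Y$ independently of $r$.

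Let $L\ge1$ be an integer with $|\varphi(0)|^{2^L}\le1/2$, and put $t=1-2^{-L}$. The constants below depend only on $\beta$ and $p$. For a box $R$ of generation $j\ge L$, inequality \eqref{eq:H} applies to $f=t\,g_R\circ\psi$, by part (i) of Lemma \ref{L:peak}. By part (ii), its left side is
\[
\int_\D\frac{t^2|g_R|^2}{1-t^2|g_R|^2}\,d\mu_\psi\gtrsim\sum_{l=1}^L\sum_{R'\in\mathcal D_l(R)}2^l\mu_\psi(R').
\]
Multiplying by $2^j$, we obtain
\begin{equation}\label{eq:local}
\sum_{l=1}^L\sum_{R'\in\mathcal D_l(R)}a_{R'}\lesssim\|C_\psi(2^{j/2}g_R)\|_2^2+\sum_{n\ge1}t^{2n}\|C_\psi(2^{j/2}g_R^n)\|_\beta^2 .
\end{equation}

Take $\ell^{p/2}$ norms over the boxes $R$ of generation at least $L$. By \eqref{eq:bessel}, part (iii) of Lemma \ref{L:peak} and \eqref{eq:luecking}, the norm of the right side is at most a constant times
\[
\|C_\psi\|_{\mathcal S^p(H^2)}^2+\Theta^2\sum_{n\ge1}n^2t^{2n}\lesssim Y+8^L\Theta^2 .
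\]
On the left, use $(\sum a_{R'})^{p/2}\ge\sum a_{R'}^{p/2}$. Each box $R'$ of generation at least $2L$ occurs in \eqref{eq:local} for exactly $L$ boxes $R$. The remaining $a_{R'}$ have sum at most $4^L$, since $\mu_\psi$ is a probability measure. Consequently,
\[
L^{2/p}(Y-4^L)\le C_0(Y+8^L\Theta^2),
\]
where $C_0$ depends only on $\beta$ and $p$.

Fixing $L$ with $L^{2/p}\ge2C_0$ gives a bound for $Y$ that is independent of $r$. By \eqref{eq:luecking}, the operators $C_{r\varphi}$ are bounded in $\mathcal S^p(H^2)$. They converge strongly to $C_\varphi$ as $r\to1$, so $\varphi\in\Sc_p(\one)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:thin}]
Normalize $\beta\le1$. In (a), necessity is part of Theorem \ref{T:necessary}. Sufficiency follows from Proposition \ref{P:forward}, Lemma \ref{L:H} and Proposition \ref{P:backward}.

In (b), Proposition \ref{P:forward} gives $\Sc_p(\one)\subseteq\Sc_p(\beta)$. Conversely, let $\varphi\in\Sc_p(\beta)\subseteq\Sc_2(\beta)$. By (a), $\varphi\in\Sc_2(\one)$, so $|\varphi|<1$ a.e. Hence the measure of $E=\{z\in\T:|\varphi(z)|>r\}$ tends to $0$ as $r\to1$. By \eqref{eq:lambda} with $\Lambda_1=\Lambda$, every $g\in H^2$ satisfies
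\[
\|g\|_2\le C\|g\|_\beta+\|Pg\|_2\le C\|g\|_\beta+Cm(E)^{1/2-1/q}\|g\|_2+\|g1_{\T\setminus E}\|_2 .
\]
For $r$ close to $1$ this gives \eqref{eq:uncertainty}. By Lemma \ref{L:target}, $C_\varphi\colon H^2(\beta)\to H^2$ is in $\mathcal S^p$. Composing with the inclusion $H^2\to H^2(\beta)$ shows that $\varphi\in\Sc_p(\one)$.
\end{proof}

\section{Further results}\label{sec:further}
Theorems \ref{T:necessary} and \ref{T:thin} show that the answer to (\textbf{Q2}) depends both on $p$ and on arithmetic.

\begin{example}
Let $(N_k)$ be a lacunary sequence of positive integers, with any ratio greater than $1$. Let $\beta$ be bounded, and bounded below off this sequence. For $p\ge2$, Theorem \ref{T:thin} reads
\[
\Sc_p(\beta)=\Sc_p(\one)\iff\inf_kN_k^{2/p}\beta_{N_k}>0 .
\]
If $\beta_{N_k}=N_k^{-2/p_0}$ with $p_0\ge2$, the equality holds precisely for $1\le p\le p_0$. If $\beta_{N_k}=1/\log(2+N_k)$, it holds for every $p$, although $\K(\beta)\ne\K(\one)$.
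\end{example}

\begin{example}
Let $\alpha>0$. Put $\beta_n=(\log n)^{-\alpha}$ for prime $n$, and $\beta_n=1$ otherwise. By Chebyshev's estimates, the primes contribute $\simeq N(\log N)^{\alpha p/2-1}$ to $\sum_{n\le N}\beta_n^{-p/2}$. So for $p\ge2$ we have $\Sc_p(\beta)=\Sc_p(\one)$ if and only if $\alpha p\le2$.
\end{example}

\begin{example}\label{E:shift}
Put $\beta_0=1$, and $\beta_n=1/(k+1)$ when $n$ is an odd multiple of $2^k$. This weight satisfies (i) and (ii) of Theorem \ref{T:necessary} for every $p$. It violates (iii), since $\beta_{j2^k}\le1/(k+1)$ for all $j\ge1$. Thus $\Sc_p(\beta)\ne\Sc_p(\one)$ for every $p$. On the other hand, the shifted weight $\beta_n'=\beta_{n+1}$ equals $1$ outside the thin set of odd numbers. Hence $\Sc_p(\beta')=\Sc_p(\one)$ for all $2\le p<\infty$.
\end{example}

\section{Final remarks}\label{sec:final}
Theorem \ref{T:compact} closes (\textbf{Q1}) and (\textbf{Q3}). Problem (\textbf{Q2}) is now solved for every $p$ when the shift is bounded, and for $p\ge2$ when $\beta$ degenerates on a thin set. It remains open in general, and Example \ref{E:shift} shows that a full answer cannot be invariant under translation of the weight. Our proofs leave two specific gaps.

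\begin{itemize}
\item[(\textbf{P1})] Let $p\ge2$. Are the necessary conditions of Theorem \ref{T:necessary} sufficient? By Propositions \ref{P:forward} and \ref{P:backward}, it would be enough to derive \eqref{eq:H} from them.
\item[(\textbf{P2})] Let $1\le p<2$, and let $\beta$ be bounded, and bounded below off a lacunary sequence. The condition $\sum_{n\le N}\beta_n^{-1}=O(N)$ is sufficient for $\Sc_p(\beta)=\Sc_p(\one)$, and the bound $O(N^{1+\varepsilon})$ is necessary for every $\varepsilon>0$. What is the exact condition?
\end{itemize}

\end{document}
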